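\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Clm}[Def]{Claim}
\newtheorem{Ques}[Def]{Question}

\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\title[Growth of Collatz orbits and the Collatz operator]{Growth of the orbits of the Collatz map and spectrum of the associated operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias and Weiss conjectured that infinitely many integers $n$ have a Collatz orbit which climbs to $n^{2-o(1)}$. The integers $2^k-1$ give the exponent $\log_2 3=1.5849\ldots$ We show, to our knowledge for the first time, that this exponent can be exceeded: infinitely many orbits climb above $n^{1.587}$. This comes from a construction, in every short interval, of integers with very few even iterates. The gain on the length of the interval has the order predicted by the random model, and it has the predicted constant for almost all intervals. We also prove that the spectrum of the Collatz operator on the Bergman space is the closed disk of radius $\sqrt{20}/3$, which answers a question of B\'ehani.
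\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the growth of the iterates of the Collatz map $T\colon\Z_+\to\Z_+$,
\[
T(n)=\begin{cases} n/2&\text{if $n$ is even,}\\ (3n+1)/2&\text{if $n$ is odd,}\end{cases}
\]
and of the linear operator which it induces. The Collatz Conjecture predicts that every positive integer is eventually sent to $1$. It is not even known that all orbits are bounded; see \cite{Lag}.

The \emph{parity word of length $k$} of $n$ is the sequence $n,T(n),\dots,T^{k-1}(n)$ reduced modulo $2$. Terras \cite{Ter} and Everett \cite{Eve} showed that each word of $\{0,1\}^k$ corresponds to exactly one class modulo $2^k$. The first $\log_2X$ steps of the integers of an interval of length $X$ are therefore completely understood.

Typical orbits decrease, and they can be followed for much longer. Tao \cite{Tao} proved that almost all of them attain almost bounded values; see \cite{PT} for later developments. Less is known about extremal orbits. Applegate and Lagarias \cite{AL03} produced orbits which need at least $6.143\ln n$ steps to reach $1$. We are interested here in the \emph{maximum excursion}
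\[
t(n)=\sup_{k\ge0}T^k(n).
\]
On the basis of a random model, Lagarias and Weiss \cite{LW} conjectured that
\begin{equation}\label{LW}
\limsup_{n\to\infty}\frac{\ln t(n)}{\ln n}=2,
\end{equation}
and computations support this \cite{KL,Oli}. The identity $T^k(2^k-1)=3^k-1$ shows that this upper limit is at least
\[
\lambda=\log_23=1.58496\ldots,
\]
and we know of no better bound in the literature. This is the limit of what the theorem of Terras and Everett can give. All the steps that it controls are already odd for $2^k-1$, so a larger exponent requires control of a growing orbit for more than $(1+c)\log_2n$ steps.

The operator approach to $T$ goes back to Berg and Meinardus \cite{BM}. Neklyudov \cite{Nek} considered $\mathcal T\colon z^n\mapsto z^{T(n)}$ on the quotient $\mathcal X$ of the Bergman space by $\mathrm{span}[1,z,z^2]$. The monomials $z^n$, $n\ge3$, form an orthogonal basis of $\mathcal X$, with $\|z^n\|^2=\pi/(n+1)$. B\'ehani \cite{Beh} proved that $\mathcal T$ is chaotic and frequently hypercyclic, whatever the truth of the Collatz Conjecture. The growth of the iterates of $\mathcal T$ was left open: B\'ehani showed that the spectral radius is at least $\sqrt2$, and asked for its value, and whether it equals $\sqrt2$ \cite[Question 4.1]{Beh}. Bounds for the analogous radius on $\ell^p$ can be found in \cite{LP}.

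Our first main result passes the exponent $\lambda$, and does so in every interval.

\begin{Thm}\label{main1}
There exists $\gamma>0.587$ such that, for $X$ large enough, every interval of $X$ consecutive positive integers contains an integer $n$ with $t(n)\ge nX^\gamma$.

In particular $t(n)>n^{1.587}$ for infinitely many $n$.
\end{Thm}

This falls short of the exponent $2$ in \eqref{LW}. It comes however from a construction which does match the random model when even steps are rare. Let $\mathcal C(k,\eps)$ be the set of integers whose parity word of length $k$ has at most $\eps k$ zeros, and let $h(\eps)=-\eps\log_2\eps-(1-\eps)\log_2(1-\eps)$. For $\eps<1/2$ the set $\mathcal C(k,\eps)$ has density $2^{-(1-h(\eps)+o(1))k}$, so one expects it to meet intervals of length about $2^{(1-h(\eps))k}$; compare \cite{Roz}. Prescribing the first letters only gives the length $2^{(1-\eps)k}$. Our second main result replaces the gain $\eps$ by a gain of the correct order $h(\eps)\sim\eps\log_2(1/\eps)$.

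\begin{Thm}\label{main2}
Let $0<\eta<1/2$. For every sufficiently small $\eps>0$:
\begin{enumerate}[(i)]
\item if $k$ is large enough, $\mathcal C(k,\eps)$ meets every interval of positive integers of length $2^{(1-(1/2-\eta)h(\eps))k}$;
\item the density of the integers $a$ such that $\mathcal C(k,\eps)$ meets $[a,a+2^{(1-(1-\eta)h(\eps))k}]$ tends to $1$ as $k\to\infty$.
\end{enumerate}
\end{Thm}

Assertion (ii) is optimal: if $1-\eta$ is replaced by $1+\eta$, a count shows that the density tends to $0$. Our third result answers B\'ehani's question.

\begin{Thm}\label{main3}
The spectrum of $\mathcal T$ on $\mathcal X$ is $\{\mu\in\mathbf C;\ |\mu|\le\sqrt{20}/3\}$. In particular the spectral radius of $\mathcal T$ is larger than $\sqrt2$.
\end{Thm}

To prove Theorems \ref{main1} and \ref{main2}, we build sparse parity words block by block, in such a way that the leading binary digits of the corresponding classes modulo $2^k$ take more and more values. The gain from a block is first obtained $3$-adically, by the projection method of Peres and Shmerkin \cite{PS} and Hochman and Shmerkin \cite{HS}. It is then transferred to the leading binary digits by Ridout's theorem, whose use for powers of $3/2$ goes back to Mahler \cite{Mah}. A variant of Marton's coupling \cite{Mar} finally reaches any prescribed interval.

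Theorem \ref{main3} needs a weighted analogue of the upper bound conjectured by Applegate and Lagarias \cite{AL95} for the size of preimage trees. We obtain it by adapting to the $3$-adic setting the ideas of Hochman \cite{Hoc} and Shmerkin \cite{Shm} on self-similar measures. Standard facts on entropy (chain rules, and the inequalities of Gibbs, Pinsker and Fano) are used freely; see \cite{CT}.

Section 2 contains the three tools on parity words. They are combined in Section 3, where Theorems \ref{main1} and \ref{main2} are proved. Section 4 is devoted to Theorem \ref{main3}, and Section 5 to some open questions.

\section{Parity words and properties of their offsets}

\begin{Def}
A word $F=F_0\dots F_{k-1}\in\{0,1\}^k$ is of \emph{type} $(\ell,z)$ if it has $\ell$ ones and $z$ zeros. We then set
\[
x(F)=\sum_{t:\,F_t=0}2^t\,3^{-(F_0+\dots+F_{t-1})},\qquad c(F)=3^\ell x(F),\qquad \theta(F)=2^k3^{-\ell}.
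\]
We call $x(F)$ the \emph{offset} of $F$.
\end{Def}

The offset belongs to $\Z[1/3]$, so it can be reduced modulo any power of $2$, and $c(F)$ is a non-negative integer. For a concatenation we have
\begin{equation}\label{concat}
x(FG)=x(F)+\theta(F)x(G).
\end{equation}
We will use the theorem of Terras and Everett in the following form.

\begin{Lem}\label{terras}
Let $F\in\{0,1\}^k$. The parity word of length $k$ of $n$ is $F$ if and only if $n+1+x(F)\equiv0\pmod{2^k}$. In this case
\[
T^k(n)+1=\theta(F)^{-1}\bigl(n+1+x(F)\bigr).
\]
\end{Lem}

\begin{proof}
In the variable $y=n+1$, an odd step is $y\mapsto3y/2$ and an even step is $y\mapsto(y+1)/2$. The formula follows by induction on $k$, and it implies the congruence. If two words first differ at the place $t$, the difference of their offsets has $2$-adic valuation $t$. So only one word satisfies the congruence.
\end{proof}

\subsection{Expansion modulo powers of $3$}

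Our first tool states that sparse words enlarge every subset of $\Z/3^\ell\Z$, with a number of zeros proportional to its codimension.

\begin{Prop}\label{expansion}
Let $0<\eps\le1/4$, $0<\alpha<h(\eps)/\lambda$ and $0<\delta\le1$. There exist integers $M$ and $C$ such that the following holds for every sufficiently large multiple $\ell$ of $M$. For every $Y\subset\Z/3^\ell\Z$ with $|Y|\ge3^{(1-\delta)\ell}$, there are $z\le\eps\delta\ell$ and a set $\mathcal G$ of words of type $(\ell,z)$ such that $c(\mathcal G)\subset[0,C3^\ell]$ and, in $\Z/3^\ell\Z$,
\[
|Y+c(\mathcal G)|\ge3^{(1-\delta+\alpha\delta)\ell}.
\]
\end{Prop}

Two lemmas are needed. Let $b$ divide $\ell$. A non-empty set $Y\subset\Z/3^\ell\Z$ is \emph{$b$-regular}, with \emph{branching numbers} $(M_i)_{0\le i<\ell/b}$, if each class modulo $3^{ib}$ meeting $Y$ contains exactly $M_i$ classes modulo $3^{(i+1)b}$ meeting $Y$. The first lemma is Bourgain's regularization \cite{Bou}.

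\begin{Lem}\label{regular}
Every non-empty $Y\subset\Z/3^\ell\Z$ has a $b$-regular subset with at least $(3b+3)^{-\ell/b}|Y|$ elements, whose branching numbers are powers of $3$.
\end{Lem}

\begin{proof}
We treat $i=\ell/b-1,\dots,0$ in this order. When $i$ is reached, all the remaining classes modulo $3^{(i+1)b}$ contain the same number of points. In each class modulo $3^{ib}$, delete as few subclasses as possible so that their number becomes a power of $3$. Among the $b+1$ possible powers, keep only the one which retains the most points. This step loses a factor of at most $3(b+1)$.
\end{proof}

\begin{Lem}\label{projection}
Suppose that $s=b^2$ divides $\ell$. Let $Y,Z\subset\Z/3^\ell\Z$ be $b$-regular, with branching numbers $(M_i)$ and $(N_i)$ such that $M_iN_i\le3^b$ for every $i$. Then there is an integer $0\le\omega<3^s$ such that
\[
|Y+2^\omega Z|\ge(1+b3^b)^{-\ell/s}\,|Y|\,|Z|.
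\]
\end{Lem}

\begin{proof}
Let $y$ and $c$ be independent and uniform on $Y$ and $Z$. Write $y_{<j}$ for the residue of $y$ modulo $3^j$, and $y_{[j]}\in\Z/3^s\Z$ for the number formed by its ternary digits of ranks $j,\dots,j+s-1$. For an integer $g$, the blocks $(y+gc)_{[j]}$ and $y_{[j]}+gc_{[j]}$ differ by a carry determined by $y_{<j}$ and $c_{<j}$. By the chain rule for the entropy $H$,
\begin{equation}\label{local}
\log|Y+gZ|\ge H(y+gc)\ge\sum_{j=0,s,\dots,\ell-s}H\bigl(y_{[j]}+gc_{[j]}\mid y_{<j},c_{<j}\bigr).
\end{equation}

Fix $j$, $y_{<j}$ and $c_{<j}$. The pair $(y_{[j]},c_{[j]})$ is then uniform on a product $Y^*\times Z^*$ of $b$-regular subsets of $\Z/3^s\Z$. For $(y^*,c^*)$ in this product, let $R_g(y^*,c^*)$ be the number of $(y',c')\in Y^*\times Z^*$ with $y^*-y'=g(c'-c^*)$. The entropy of $y_{[j]}+gc_{[j]}$ is $\log|Y^*\times Z^*|$ minus the mean of $\log R_g$.

Take $g=2^\omega$ with $\omega$ uniform in $[0,2\cdot3^{s-1})$. Then $g$ is uniform among the units modulo $3^s$. The case $c'=c^*$ contributes $1$ to $R_g$. Suppose that the $3$-adic valuation of $c'-c^*$ lies in $[ib,(i+1)b)$, where $0\le i<b$. The equation forces $y'\equiv y^*\pmod{3^{ib}}$, so the assumption on the branching numbers leaves at most $3^{s-ib}$ pairs $(y',c')$. Each of them satisfies the equation with probability at most $3^{(i+1)b-s}$. Thus the average of $R_g$ over $\omega$ is at most $1+b3^b$.

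By Jensen's inequality, the average over $\omega$ of the right-hand side of \eqref{local} is at least $\log(|Y||Z|)-(\ell/s)\log(1+b3^b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
Choose $\eps'<\eps$ with $h(\eps')/\lambda>\alpha$. Let $b$ be a large integer and $M=b^2$. The constants implied below depend only on $\eps'$. Lemma \ref{regular} gives a $b$-regular set $Y'\subset Y$ with branching numbers $3^{b-d_i}$, where $0\le d_i\le b$. If $D=\sum_id_i$, then
\[
|Y'|=3^{\ell-D}\qquad\text{and}\qquad D\le\delta\ell+O(\ell\ln b/b).
\]

In a word with $\ell$ ones, call \emph{level} of a zero the number of ones which follow it. A zero of level $j$ preceded by $r$ zeros contributes $2^{r+\ell-j}3^j$ to $c$. Mark $d_i$ levels in each interval $[ib,(i+1)b)$. Let $\mathcal G_0$ be the set of words with $\ell$ ones whose zeros occupy distinct marked levels, exactly $\lfloor\eps'd_i\rfloor$ of them in the $i$-th interval. All these words have the same number $z_0\le\eps'D$ of zeros.

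Since $z_0$ is fixed, the contribution of a zero of level $j$ depends only on the zeros of level at most $j$. Hence, if $j$ is the lowest level at which $F,F'\in\mathcal G_0$ differ, $c(F)-c(F')$ has $3$-adic valuation $j$. The reduction $Z$ of $c(\mathcal G_0)$ modulo $3^\ell$ is therefore $b$-regular, with branching numbers
\[
N_i=\binom{d_i}{\lfloor\eps'd_i\rfloor}\le3^{d_i},\qquad \log_3N_i\ge\frac{h(\eps')}{\lambda}d_i-O(\ln b).
\]
Lemma \ref{projection} provides $\omega<3^M$ such that
\begin{align*}
\log_3|Y'+2^\omega Z|&\ge\ell-\Bigl(1-\frac{h(\eps')}\lambda\Bigr)D-O(\ell\ln b/b)\\
&\ge\Bigl(1-\delta+\frac{h(\eps')}\lambda\delta\Bigr)\ell-O(\ell\ln b/b).
\end{align*}

Set $\mathcal G=\{0^\omega F;\ F\in\mathcal G_0\}$ and $z=z_0+\omega$. By \eqref{concat},
\[
c(0^\omega F)=3^\ell(2^\omega-1)+2^\omega c(F),
\]
so $c(\mathcal G)$ reduces to $2^\omega Z$. The required bounds on $|Y+c(\mathcal G)|$ and on $z$ hold if we take first $b$ and then $\ell$ large enough.

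Finally, in $F\in\mathcal G_0$, a zero preceded by $u$ ones is preceded by at most $(u+b)/4$ zeros. So $x(F)\le2^{b/4}\sum_{u\ge0}(2^{5/4}/3)^u\le5\cdot2^{b/4}$, which gives the constant $C$.
\end{proof}

\subsection{Spacing modulo powers of $2$}

Our only Diophantine input is Ridout's theorem \cite{Rid}. We state it as the case of two variables of the $p$-adic Subspace Theorem. Here $|\cdot|_\infty$ is the usual absolute value and $|p|_p=1/p$.

\begin{Thm}[{\cite{Rid,Sch}; see \cite[Chapter 7]{BG}}]\label{ridout}
For $v\in\{\infty,2,3\}$, let $L_v$ and $L'_v$ be linearly independent linear forms in two variables with rational coefficients. For every $\eta>0$, the non-zero solutions $(A,B)\in\Z^2$ of
\[
\prod_{v}|L_v(A,B)L'_v(A,B)|_v\le\max(|A|,|B|)^{-\eta}
\]
lie on finitely many lines through the origin.
\end{Thm}

Given $1\le m\le k$, we call \emph{cells} the $2^m$ subsets $[a2^{k-m},(a+1)2^{k-m})$ of $\Z/2^k\Z$, and we call $a\in\Z/2^m\Z$ the \emph{index} of the cell.

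\begin{Lem}\label{spacing}
For every $\eta>0$ there is $C_\eta$ with the following property. Let $\theta=2^t3^{-u}$, where $0\le t\le k-m$ and $2^m\le3^u\le3^k$. Among any $2^m$ consecutive integers $c$, at most $C_\eta6^{\eta k}$ are such that $c\theta$ lies in a given cell.
\end{Lem}

\begin{proof}
Let $\Pi(A,B)=|A(A-B)|\,|AB|_2\,|AB|_3$. We have $\Pi(gA,gB)\ge\Pi(A,B)$ for every integer $g\ne0$, so on each rational line $\Pi$ is at least its value at a primitive vector. Theorem \ref{ridout} thus gives $c_\eta>0$ such that
\[
\Pi(A,B)\ge c_\eta\max(|A|,|B|)^{-\eta}\qquad\text{whenever }AB(A-B)\ne0.
\]

Let $d$ be the difference of two distinct integers counted in the lemma, and let $2^tp$ be the difference of the corresponding points of the cell. Then $0<|d|<2^m$, $|p|<2^{k-t-m}$ and $3^up-d=2^{k-t}p'$ for some integer $p'$. As $|d|<\min(2^{k-t},3^u)$, both $p$ and $p'$ are non-zero. The integers $A=3^up$ and $B=2^{k-t}p'$ are at most $6^k$ in absolute value, and
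\[
c_\eta6^{-\eta k}\le\Pi(A,B)\le|3^up\,d|\,2^{t-k}3^{-u}\le|2^tp|\,2^{m-k}.
\]
The points $c\theta$ of the cell are therefore at mutual distance at least $c_\eta6^{-\eta k}2^{k-m}$.
\end{proof}

\subsection{A coupling}

Our last tool shows that the sum of two large sets contains the opposite of the offset of a sparse word.

\begin{Lem}\label{coupling}
Let $A,A'\subset\Z/2^m\Z$ have at least $2^{(1-\delta)m}$ elements each. There exist $a\in A$, $a'\in A'$ and a word $G\in\{0,1\}^m$ with at most $m\sqrt{2\delta\ln2}$ zeros such that
\[
a+a'+x(G)\equiv0\pmod{2^m}.
\]
\end{Lem}

\begin{proof}
We draw the binary digits $a_i$, $a'_i$ and the letters $G_i$ at random, for $i=0,\dots,m-1$. Suppose that those of rank less than $i$ are known and that the congruence holds modulo $2^i$. Let $p_i$ be the probability that the digit of rank $i$ of a uniform element of $A$ is $1$, given that its lower digits are $a_0,\dots,a_{i-1}$. Define $p'_i$ in the same way from $A'$.

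With the choice $G_i=1$, the congruence holds modulo $2^{i+1}$ if and only if $a_i+a'_i$ has a certain parity, determined by the previous steps. We can couple two digits of means $p_i$ and $p'_i$ so that their sum has the wrong parity with probability $|p_i-p'_i|$ or $|p_i+p'_i-1|$, according to the parity required. Both numbers are at most $|p_i-\frac12|+|p'_i-\frac12|$. Draw $(a_i,a'_i)$ in this way. Put $G_i=1$ if the parity is right, and $G_i=0$ otherwise. In the second case a term of $2$-adic valuation $i$ is added to $x(G)$, so the congruence holds modulo $2^{i+1}$ in both cases.

The resulting element $a$ is uniform on $A$, hence $\sum_i\E h(p_i)=\log_2|A|\ge(1-\delta)m$. Pinsker's inequality $(p-\frac12)^2\le\frac{\ln2}2(1-h(p))$ and the Cauchy--Schwarz inequality give
\[
\sum_i\E\,|p_i-\tfrac12|\le m\sqrt{\delta\ln2/2}.
\]
The same holds for $p'_i$. The expected number of zeros of $G$ is thus at most $m\sqrt{2\delta\ln2}$.
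\end{proof}

\section{Growth of the orbits of the map $T$}

\subsection{Sparse parity words in short intervals}

The density of zeros is allowed to change from one block to the next.

\begin{Def}
A \emph{schedule} is a sequence $(\eps_i,\alpha_i)_{0\le i<N}$ with $0<\eps_i\le1/4$ and $0<\alpha_i<h(\eps_i)/\lambda$. We associate to it the numbers
\[
\delta_0=1,\qquad\delta_{i+1}=(1-\alpha_i)\delta_i,\qquad\zeta=\sum_{i<N}\eps_i\delta_i,\qquad\tau=\sqrt{2\delta_N\ln2}.
\]
\end{Def}

In this subsection we fix a schedule and a number $\Lambda\ge1$. We choose $\alpha'_i\in(\alpha_i,h(\eps_i)/\lambda)$, and integers $M$ and $C$ which are suitable in Proposition \ref{expansion} for all the triples $(\eps_i,\alpha'_i,\delta_i)$. We assume that $\ell$ is a sufficiently large multiple of $M$, that $m=\lfloor\lambda\ell\rfloor$ and that $m\le k\le\Lambda\ell$. Note that $2^m\le3^\ell<2^{m+1}$.

\begin{Prop}\label{family}
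Let $\theta_0=2^{t_0}3^{-u_0}$ with $0\le u_0\le t_0\le k-m-(N+\zeta)\ell$. There exist $z\le\zeta\ell$ and a set $\mathcal F$ of words of type $(N\ell,z)$ such that $\theta_0x(\mathcal F)$ meets at least $2^{(1-\delta_N)m}$ cells.
\end{Prop}

\begin{proof}
We construct for $0\le i\le N$ a set $\mathcal F_i$ of words of type $(i\ell,z_i)$, with $z_i\le\ell\sum_{j<i}\eps_j\delta_j$, such that the number $n_i$ of cells meeting $\theta_0x(\mathcal F_i)$ is at least $3^{(1-\delta_i)\ell}$. The set $\mathcal F_N$ will then be suitable. For $\mathcal F_0$ we take the empty word.

Suppose that $\mathcal F_i$ is constructed, with $i<N$, and put
\[
\theta=\theta_0\,2^{i\ell+z_i}\,3^{-(i+1)\ell}.
\]
This number satisfies the assumptions of Lemma \ref{spacing}. By \eqref{concat}, if $F\in\mathcal F_i$ and if $G$ has $\ell$ ones,
\begin{equation}\label{step}
\theta_0x(FG)=\theta_0x(F)+\theta c(G).
\end{equation}

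Let $\Omega$ be the union of the cells meeting $\theta_0x(\mathcal F_i)$. Its density in $\Z/2^k\Z$ is $2^{-m}n_i$. By averaging, there is $x_0\in\Z/2^k\Z$ such that
\[
Y=\{0\le y<3^\ell;\ x_0+\theta y\in\Omega\}
\]
has at least $3^\ell2^{-m}n_i\ge3^{(1-\delta_i)\ell}$ elements. Let $\mathcal G$ be given by Proposition \ref{expansion} for $Y$ and $(\eps_i,\alpha'_i,\delta_i)$, and set
\[
\mathcal F_{i+1}=\{FG;\ F\in\mathcal F_i,\ G\in\mathcal G\}.
\]

The set of integers $W=Y+c(\mathcal G)$ is contained in $[0,(C+1)3^\ell]$ and has at least $3^{(1-\delta_i+\alpha'_i\delta_i)\ell}$ elements. By \eqref{step}, every point of $x_0+\theta W$ is at distance less than $2^{k-m}$ from $\theta_0x(\mathcal F_{i+1})$ in $\Z/2^k\Z$. So $\theta W$ meets at most $6n_{i+1}$ cells. Since $W$ is covered by $2C+3$ intervals of $2^m$ integers, Lemma \ref{spacing} gives
\[
3^{(1-\delta_i+\alpha'_i\delta_i)\ell}\le|W|\le6n_{i+1}(2C+3)\,C_\eta6^{\eta\Lambda\ell}.
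\]
As $\alpha'_i>\alpha_i$, we obtain $n_{i+1}\ge3^{(1-\delta_{i+1})\ell}$ by taking $\eta$ small and then $\ell$ large.
\end{proof}

\begin{Prop}\label{intervals}
\begin{enumerate}[(i)]
\item Suppose that $k-m\ge2(N+\zeta)\ell$. Every interval of $3\cdot2^{k-m}$ consecutive positive integers contains an integer whose parity word of length $k$ has at most $2\zeta\ell+\tau m$ zeros.
\item Suppose that $k-m\ge(N+\zeta)\ell$. For every $q\ge1$ outside fewer than $2^{(1-\delta_N)m}$ classes modulo $2^m$, the interval $[(q-1)2^{k-m},q2^{k-m})$ contains an integer whose parity word of length $k$ has at most $\zeta\ell+\tau m$ zeros.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $\mathcal F$ be given by Proposition \ref{family} for $\theta_0=1$. The number $\theta_1=\theta(F)$ is the same for all $F\in\mathcal F$. Let $\mathcal F'$ be given by the same proposition for $\theta_1$. We denote by $A$ and $A'$ the sets of indices of the cells meeting $x(\mathcal F)$ and $\theta_1x(\mathcal F')$.

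We consider words $E=FF'1\dots1G$ of length $k$, with $F\in\mathcal F$, $F'\in\mathcal F'$ and $G\in\{0,1\}^m$. The number $u$ of ones preceding $G$ does not depend on these choices, and
\[
x(E)=x(F)+\theta_1x(F')+2^{k-m}3^{-u}x(G).
\]
The given interval contains $[(q-2)2^{k-m},q2^{k-m})$ for some integer $q$. Lemma \ref{coupling}, applied to $3^u(q+A)$ and $3^uA'$, provides $a\in A$, $a'\in A'$ and a word $G$ with at most $\tau m$ zeros such that
\[
q+a+a'+3^{-u}x(G)\equiv0\pmod{2^m}.
\]
Choose $F$ and $F'$ such that $x(F)\equiv a2^{k-m}+e$ and $\theta_1x(F')\equiv a'2^{k-m}+e'$ modulo $2^k$, with $0\le e,e'<2^{k-m}$. The integer $n=q2^{k-m}-e-e'-1$ belongs to the interval and satisfies $n+1+x(E)\equiv0\pmod{2^k}$. By Lemma \ref{terras} its parity word is $E$.

(ii) We now use the words $E=F1\dots1G$, and $u$ is again the number of ones preceding $G$. Let $Q$ be the set of $q\in\Z/2^m\Z$ for which $q+a+3^{-u}x(G)\equiv0$ has no solution with $a\in A$ and $G$ having at most $\tau m$ zeros. Lemma \ref{coupling}, applied to $3^uA$ and $3^uQ$, shows that $|Q|<2^{(1-\delta_N)m}$. For $q\notin Q$ we conclude as in (i), with $n=q2^{k-m}-e-1$.
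\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $L=\log_2(1/\eps)$. In this proof $o(1)$ and $\sim$ refer to $\eps\to0$. We take the constant schedule
\[
\eps_i=\eps L,\qquad\alpha_i=\eps_i\log_3(1/\eps_i)\sim\eps L^2/\lambda,\qquad N=\lceil4\ln L/\alpha_0\rceil.
\]
Then $0<\delta_N\le L^{-4}$, $\tau\le2L^{-2}$ and $\zeta\le\eps_0/\alpha_0\sim\lambda/L$.

Put $j=2$ for assertion (i) and $j=1$ for assertion (ii). Given a large $k$, let $\ell$ be the largest multiple of $M$ such that $\lambda\ell\le(1-\eta/2)\eps Lk/j$. The ratio $k/\ell$ is bounded as $k\to\infty$. If $\eps$ is small enough,
\[
m+j(N+\zeta)\ell=O\Bigl(\frac{\ln L}{L}\Bigr)k\le k
\qquad\text{and}\qquad
j\zeta\ell+\tau m\le\Bigl(1-\frac\eta2+o(1)\Bigr)\eps k\le\eps k.
\]
So Proposition \ref{intervals} applies, and the integers it produces belong to $\mathcal C(k,\eps)$. Since $h(\eps)\sim\eps L$, we also have $m-2\ge(1/j-\eta)h(\eps)k$ for $\eps$ small and $k$ large.

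This proves (i). In (ii), the interval starting at $a$ contains the first interval $[(q-1)2^{k-m},q2^{k-m})$ to the right of $a$. The exceptional integers $a$ thus have density at most $2^{-\delta_Nm}$, which tends to $0$.
\end{proof}

\subsection{Maximum excursions}

It remains to compare the height gained in the last $m$ steps with the height lost at the even steps.

\begin{proof}[Proof of Theorem \ref{main1}]
Fix a schedule. Given a large $X$, let $\ell$ be the largest multiple of $M$ such that $k_0=\lceil2(N+\zeta)\ell\rceil$ satisfies $3\cdot2^{k_0}\le X$. Then $k_0=\log_2X+O(1)$. Let $k=k_0+m$. By Proposition \ref{intervals}(i), each interval of $X$ consecutive positive integers contains an integer $n$ with $z\le2\zeta\ell+\tau m$ even steps among the first $k$.

Offsets are non-negative, so Lemma \ref{terras} gives $T^k(n)+1\ge R(n+1)$ with $R=3^{k-z}2^{-k}$. Moreover
\begin{align*}
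\log_2R=(\lambda-1)k-\lambda z&\ge(\lambda-1)k_0+\lambda(\lambda-1-\lambda\tau-2\zeta)\ell-O(1)\\
&\ge\gamma_0\log_2X-O(1),
\end{align*}
where
\[
\gamma_0=\lambda-1+\frac{\lambda(\lambda-1-\lambda\tau-2\zeta)}{2(N+\zeta)}.
\]
It suffices to find a schedule with $\gamma_0>0.587$. We take $N=50$ and the following values.
\[
\begin{array}{c|c|c|c|c}
i&\eps_i&h(\eps_i)/\lambda&\alpha_i&\eps_i/\alpha_i\\ \hline
0\le i<28&0.01&0.05097\ldots&0.0509&0.19646\ldots\\
28\le i<40&0.05&0.18069\ldots&0.18&0.27777\ldots\\
40\le i<50&0.25&0.51185\ldots&0.5&0.5
\end{array}
\]
Then $\delta_{28}=0.9491^{28}<0.232$, $\delta_{40}=0.82^{12}\delta_{28}<0.0215$ and $\delta_{50}=2^{-10}\delta_{40}<2.1\cdot10^{-5}$, so that $\tau<0.0055$. Writing $\eps_i\delta_i=(\eps_i/\alpha_i)(\delta_i-\delta_{i+1})$ and summing, we get
\[
\zeta\le0.1965+0.0814\,\delta_{28}+0.2223\,\delta_{40}<0.221.
\]
Hence $\lambda-1-\lambda\tau-2\zeta>0.134$ and
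\[
\gamma_0>0.58496+\frac{1.58496\times0.134}{100.5}>0.58707.
\]
Any $\gamma\in(0.587,\gamma_0)$ is suitable. The last assertion follows by considering the intervals $(X,2X]$.
\end{proof}

\section{Spectrum of the operator $\mathcal T$}

We start from the following results of B\'ehani.

\begin{Thm}[{\cite[Propositions 2.1 and 2.3, Theorems 2.4 and 2.7]{Beh}}]\label{behani}
For every $n\ge0$,
\[
\|\mathcal T^n\|^2=\sup_{k\ge3}\ \sum_{T^n(j)=k}\frac{j+1}{k+1}.
\]
Every $\mu$ with $|\mu|<\sqrt2$ is an eigenvalue of $\mathcal T$, the eigenvectors with $|\mu|<1$ span a dense subspace of $\mathcal X$, and $\mathcal T^*$ has no eigenvalue.
\end{Thm}

\subsection{A $3$-adic measure}

For a sequence $w=(a_1,\dots,a_\ell)$ of positive integers, put $|w|=a_1+\dots+a_\ell$ and
\[
\nu(w)=9^{-\ell}(9/10)^{|w|},\qquad\kappa(w)=\sum_{i=1}^\ell3^{i-1}2^{-(a_1+\dots+a_i)}.
\]
For each $\ell$, $\nu$ is a product probability measure and $\nu(w)\le10^{-\ell}$. Let $K(w)\in[0,3^\ell)$ be the residue of $\kappa(w)$ modulo $3^\ell$, and let $\mu_\ell$ be the image of $\nu$ under $K$. This is a biased version of the Syracuse random variable of \cite{Tao}. If $u$ has $n$ terms, then
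\begin{equation}\label{kappa}
\kappa(uv)=\kappa(u)+3^n2^{-|u|}\kappa(v).
\end{equation}
The $2$-adic valuation of $\kappa(w)$ is $-|w|$. Removing the last term of the sum repeatedly, we see that $\kappa$ is injective on the sequences with $\ell$ terms.

\begin{Prop}\label{flat}
We have $\max_y\mu_\ell(y)\le3^{-\ell+o(\ell)}$.
\end{Prop}

\begin{proof}
Logarithms, entropies $H$ and mutual informations $I$ are taken in base $3$. Fix $q>1$ and let $P_\ell=\log\sum_y\mu_\ell(y)^q$. H\"older's inequality gives $P_\ell\ge-(q-1)\ell$. As $q$ is arbitrary, it is enough to show that $P_\ell/\ell\to-(q-1)$.

For a random sequence $w$ with $\ell$ terms and $\E|w|<\infty$, let $D(w)=-H(w)-\E\log\nu(w)\ge0$ be its relative entropy with respect to $\nu$, and let
\[
\Phi(w)=-qD(w)-(q-1)H(K(w)).
\]
Relative entropy decreases under $K$, so Gibbs' inequality gives
\[
\Phi(w)\le H(K(w))+q\,\E\log\mu_\ell(K(w))\le P_\ell.
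\]
Equality holds for the law proportional to $\nu(w)\mu_\ell(K(w))^{q-1}$.

Cut $w=uv$ at a fixed place. Then $D(uv)=D(u)+D(v)+I(u;v)$, and by \eqref{kappa}
\[
H(K(uv))=H(K(u))+H(K(v)\mid u)+I(u;K(uv)\mid K(u)).
\]
Since $H(K(v)\mid u)\ge H(K(v))-I(u;v)$, we obtain
\begin{equation}\label{subadd}
\Phi(uv)\le\Phi(u)+\Phi(v)-I(u;v)-(q-1)I(u;K(uv)\mid K(u)).
\end{equation}
Thus $(P_\ell)$ is subadditive, and $P=\lim P_\ell/\ell\ge-(q-1)$ exists.

We also note that if $\Phi(w)\ge P\ell-o(\ell)$, then $D(w)\le\ell$ for $\ell$ large. As $\sum_w\nu(w)1.1^{|w|}=11^\ell$, Gibbs' inequality then gives
\begin{equation}\label{length}
\E|w|\le\frac{D(w)+\ell\log11}{\log1.1}\le40\ell.
\end{equation}

Let $n\to\infty$ and $m=40n$. Take $w=uv$ with $\Phi(w)=P_{n+m}$, where $u$ has $n$ terms and $v$ has $m$ terms. By \eqref{length}, $H(|u|)=O(\log n)$. Conditioning on $|u|$ lowers $\Phi$ by at most $qH(|u|)$ on average. After conditioning on a suitable value, we may thus assume that $|u|$ is constant and that $\Phi(uv)\ge P(n+m)-o(n)$. By \eqref{subadd},
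\begin{equation}\label{tight}
\begin{gathered}
\Phi(u)=Pn+o(n),\qquad\Phi(v)=Pm+o(n),\\
I(u;v)=o(n),\qquad I(u;K(uv)\mid K(u))=o(n).
\end{gathered}
\end{equation}
In particular $|u|\le m$, by \eqref{length}. Moreover
\[
\Phi(u)\le-(q-1)\bigl(D(u)+H(K(u))\bigr)\le(q-1)\bigl(H(u\mid K(u))-n\log10\bigr).
\]
Since $P\ge-(q-1)$ and $\log10>2$, it follows that for $n$ large
\begin{equation}\label{fibre}
H(u\mid K(u))\ge n.
\end{equation}

Put $Y=K(v)$ and fix $s\ge1$. We use the notation $Y_{<i}$ and $Y_{[i]}\in\Z/3^s\Z$ of the proof of Lemma \ref{projection}, now for all $0\le i\le m-s$. Let $\pi_i$ be the conditional law of $Y_{[i]}$ given $Y_{<i}$. It is a random probability measure, and we denote by $p_i$ the probability that $H(\pi_i)>s-1$.

\begin{Clm}\label{claim}
We have $\sum_ip_i\ge n-o(n)$.
\end{Clm}

\begin{proof}
The integer $S=2^{|u|}3^{-n}(K(u)-\kappa(u))$ satisfies $|S|\le2^{|u|}<3^m/2$. So $K(u)$ and the residue of $S$ modulo $3^m$ determine $\kappa(u)$, and hence $u$. From now on we view $S$ and $Y'=Y-S$ in $\Z/3^m\Z$. By \eqref{kappa},
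\[
\kappa(uv)=K(u)+3^n2^{-|u|}(\kappa(v)-S).
\]
Thus \eqref{tight} gives $I(u;Y)=o(n)$ and $I(u;Y'\mid K(u))=o(n)$. By the chain rule,
\[
\sum_iI(u;Y_{[i]}\mid Y_{<i})=o(n)\qquad\text{and}\qquad\sum_iI(u;Y'_{[i]}\mid K(u),Y'_{<i})=o(n).
\]

Let $\pi'_i$ be the law of $Y'_{[i]}$ given $(K(u),Y'_{<i})$. Call two random measures \emph{close} if their expected total variation distance, averaged over $i$, tends to $0$. By Pinsker's inequality, $\pi_i$ is close to the law of $Y_{[i]}$ given $(u,Y_{<i})$, and $\pi'_i$ is close to the law of $Y'_{[i]}$ given $(u,Y'_{<i})$. These two conditionings are the same, and $Y_{[i]}=Y'_{[i]}+S_{[i]}+e_i$ for a carry $e_i$. Hence $\pi_i$ is close to the translate of $\pi'_i$ by $S_{[i]}+e_i$. Note that $\pi_i$, $\pi'_i$ and $e_i$ are functions of
\[
V_i=(K(u),S_{<i},Y_{<i}).
\]

A probability measure on $\Z/3^s\Z$ which is invariant under translation by a unit is uniform. By compactness there is $c_s>0$ such that every measure of entropy at most $s-1$ is at distance at least $c_s$ from its translates by units. So if $H(\pi_i)\le s-1$, all the $\sigma$ for which the translate of $\pi'_i$ by $\sigma+e_i$ is at distance less than $c_s/2$ from $\pi_i$ are congruent modulo $3$.

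On the event $H(\pi_i)\le s-1$, the ternary digit $S_i$ can therefore be recovered from $V_i$, apart from an error whose probability, averaged over $i$, tends to $0$. Fano's inequality gives
\[
\sum_{i<m}H(S_i\mid V_i)\le\sum_ip_i+o(n).
\]
On the other hand, by \eqref{tight} and \eqref{fibre},
\[
\sum_{i<m}H(S_i\mid V_i)\ge H(S\mid K(u),Y)\ge H(u\mid K(u))-I(u;v)\ge n-o(n).\qedhere
\]
\end{proof}

Let $D_i$ be the relative entropy, with respect to $\nu$, of the conditional law of $(v_{i+1},\dots,v_{i+s})$ given $(v_1,\dots,v_i)$, and set
\[
\psi_i=-q\,\E(D_i\mid Y_{<i})-(q-1)H(\pi_i).
\]
The chain rules give $\sum_i\E D_i\le sD(v)$ and $\sum_i\E H(\pi_i)\le sH(Y)$. Thus $s\Phi(v)\le\sum_i\E\psi_i$.

Given $(v_1,\dots,v_i)$, the residue $Y_{<i}$ is known and $Y_{[i]}$ is an invertible affine function of $K(v_{i+1},\dots,v_{i+s})$. The bound $\Phi\le P_s$ and the concavity of entropy therefore give $\psi_i\le P_s$. We also have $\psi_i\le-(q-1)(s-1)$ whenever $H(\pi_i)>s-1$.

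Suppose that $P>-(q-1)$. Then $\Delta_s=P_s+(q-1)(s-1)$ is positive for $s$ large, and
\[
s\Phi(v)\le(m-s+1)P_s-\Delta_s\sum_ip_i.
\]
Divide by $m$ and let $n\to\infty$. Claim \ref{claim} and \eqref{tight} give $sP\le P_s-\Delta_s/40$. Dividing by $s$ and letting $s\to\infty$, we get $P+q-1\le0$, which is a contradiction.
\end{proof}

\subsection{Spectral radius and spectrum}

\begin{Prop}\label{radius}
We have $(20/9)^n\le\|\mathcal T^n\|^2\le(20/9)^{n+o(n)}$.
\end{Prop}

\begin{proof}
Let $F\in\{0,1\}^n$ have $\ell$ ones. By Lemma \ref{terras}, a solution $j$ of $T^n(j)=k$ with parity word $F$ is given by
\[
j+1=2^n3^{-\ell}(k+1)-x(F).
\]
For $k$ large, it exists exactly when $k$ lies in a certain class modulo $3^\ell$. The ratio $(j+1)/(k+1)$ is at most $2^n3^{-\ell}$, and tends to this value as $k\to\infty$. Averaging the sum in Theorem \ref{behani} over $3^n$ consecutive large values of $k$, we obtain
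\[
\|\mathcal T^n\|^2\ge\sum_{\ell=0}^n\binom n\ell2^n9^{-\ell}=(20/9)^n.
\]

For the upper bound, write the places of the ones of $F$ as $n-(a_1+\dots+a_i)$, $1\le i\le\ell$. The sequence $w=(a_1,\dots,a_\ell)$ determines $F$, and $|w|\le n$. Let $k_i$ be the iterate of $j$ at the $i$-th of these places, and $k_0=k$. Then $k_{i-1}=2^{-a_i}(1+3k_i)$, so $k\equiv K(w)\pmod{3^\ell}$. Moreover $2^n3^{-\ell}\le(20/9)^n3^\ell\nu(w)$. Hence
\[
\|\mathcal T^n\|^2\le(20/9)^n\sum_{\ell=0}^n3^\ell\max_y\mu_\ell(y),
\]
and Proposition \ref{flat} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Proposition \ref{radius} the spectral radius is $\sqrt{20}/3$. We next show that the spectrum is invariant under rotations. Let $|\xi|=1$. Put $\xi_n=\xi$ if $n$ is not periodic for $T$. On each cycle of length $p$, let $\xi_n$ be a fixed $p$-th root of unity nearest to $\xi$. By Lemma \ref{terras} there are at most $2^p$ points of period $p$, so $\xi_n\to\xi$ as $n\to\infty$.

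Each component of the graph $n\to T(n)$ contains at most one cycle, and the product of the $\xi_n$ along it is $1$. So there are unimodular numbers $d_n$ with $d_{T(n)}=\xi_nd_n$. The unitary operator $U\colon z^n\mapsto d_nz^n$ satisfies $U\mathcal TU^{-1}z^n=\xi_n\mathcal Tz^n$, hence $U\mathcal TU^{-1}-\xi\mathcal T$ is compact. If $\mu\notin\sigma(\mathcal T)$, the operator $\xi\mathcal T-\mu$ is therefore Fredholm of index $0$. Its adjoint is injective by Theorem \ref{behani}, so it is invertible. Thus $\xi\sigma(\mathcal T)\subset\sigma(\mathcal T)$.

If the spectrum were not the whole disk, it would miss a circle of radius $r\in(\sqrt2,\sqrt{20}/3)$. The Riesz projection associated to the part of the spectrum outside this circle would be non-zero, and would vanish on every eigenvector with $|\mu|<1$. This is impossible, since these eigenvectors span a dense subspace.
\end{proof}

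\section{Open questions}

The factor $1/2$ in Theorem \ref{main2}(i) arises because Lemma \ref{coupling} needs two large sets.

\begin{Ques}
Let $0<\eps<1/2$. Does $\mathcal C(k,\eps)$ contain a positive integer smaller than $2^{(1-h(\eps)+o(1))k}$? A positive answer for $\eps=1/4$ would show that the upper limit in \eqref{LW} is at least $2$.
\end{Ques}

The thresholds in Theorems \ref{main1} and \ref{main2} are ineffective, because of Theorem \ref{ridout}.

\begin{Ques}
Can one exhibit an explicit infinite sequence of integers $n$ with $t(n)>n^{\lambda+c}$ for some $c>0$?
\end{Ques}

\begin{Ques}
Is $\|\mathcal T^n\|^2=O((20/9)^n)$? Does $\mathcal T$ have an eigenvalue of modulus $\sqrt{20}/3$?
\end{Ques}

\end{document}
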